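\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}
\title[Strong law for the boundary of the range]{A short proof of the strong law for the boundary of the range of a recurrent random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(n)$ be the set of sites visited in $n$ steps by an aperiodic random walk which is either centred with finite variance on $\Z^2$, or in the standard domain of attraction of the symmetric Cauchy law on $\Z$. A theorem of Deligiannidis, Gou\"ezel and Kosloff states that the size of the inner boundary of $R(n)$ is asymptotic to a positive multiple of $n/\log^2 n$, almost surely and in expectation. We give a short proof under the same hypotheses. It rests on the fact that the walk visits only a small fraction of any large set chosen in advance, so that the boundary is nearly additive over blocks of time. The argument also bounds the variance by a multiple of $n^2(\log\log n)^2/\log^6 n$.
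\end{abstract}

\maketitle

\section{Introduction}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ random variables in $\Z^d$, and set $S_0=0$ and $S_n=\xi_1+\dots+\xi_n$. The \emph{range} at time $n$ is
\[
R(n):=\{S_1,\dots,S_n\},
\]
and its \emph{inner boundary} consists of those of its points which have a neighbour outside $R(n)$.

The study of $|R(n)|$ goes back to Dvoretzky and Erd\H{o}s \cite{DE}. Its fluctuations are described in \cite{JP,LG,LR}, and the number of sites visited a prescribed number of times in \cite{Flatto,Hamana}. The boundary governs the entropy of the range \cite{BKYY}, and it is closely tied to the F\"olner property of the range, which was used in \cite{DK} to study random walks in random scenery. For transient walks its size is treated in \cite{Okada,AS}. For the simple random walk on $\Z^2$, its expected size is of order $n/\log^2n$ by \cite{BKYY}, and is asymptotic to a multiple of this by \cite{Okada}.

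Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} proved the corresponding almost sure law, for recurrent planar walks with finite variance and for Cauchy walks on $\Z$. They obtain the expectation from the ratio limit theorem of Kesten and Spitzer \cite{KS}. They then estimate the correlation of two boundary points, using local asymptotics for return times from \cite{Kesten,JP}. The resulting variance bound, of order $n^2\log\log n/\log^5n$, is too weak to conclude. It is therefore amplified by an iterative scheme of Flatto \cite{Flatto}, until the Borel--Cantelli lemma applies along a sequence dense enough for interpolation.

In Section~\ref{sec:main} we prove the same theorem without any of these tools. Cut the first $n$ steps into about $\log^6n$ blocks. A boundary point of a block is also a boundary point of $R(n)$, unless the rest of the path passes next to it. Seen from the two ends of the block, the rest of the path consists of two random walks independent of the block. Such a walk visits only a fraction $O(\log\log n/\log n)$ of \emph{any} given set of size at least $n/\log^{O(1)}n$, and by the Markov property this holds in $L^2$ as well as in $L^1$. So the size of the boundary is a sum of i.i.d.\ variables, up to a relative error whose mean square is summable along $n=2^j$. The error bound is uniform over all times up to $n$, and the strong law follows. The expectation comes from a last exit decomposition at a geometric time. Apart from Karamata's Tauberian theorem and Doob's inequality, the proof needs only three Fourier estimates, which we verify in Appendix~\ref{app}. The results of \cite{DGK} on transient cocycles and on stable walks of index $\alpha>1$ are not discussed here.

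\section{Asymptotics of the boundary for planar and Cauchy random walks}\label{sec:main}
Throughout, the walk is \emph{aperiodic}, that is, the support of $\xi_1$ generates the group $\Z^d$. We assume that $\phi(t):=\E e^{i\langle t,\xi_1\rangle}$ satisfies $\phi(t)=1-\psi(t)+o(|t|^d)$ as $t\to0$, where either
\begin{itemize}
\item[(A1)] $d=2$ and $\psi(t)=\langle\Sigma t,t\rangle$ for a positive definite matrix $\Sigma$, or
\item[(A2)] $d=1$ and $\psi(t)=\gamma|t|$ for some $\gamma>0$.
\end{itemize}
For a finite nonempty set $V\subset\Z^d\setminus\{0\}$ and a finite set $A\subset\Z^d$, let
\[
\partial_VA:=\bigcup_{v\in V}A\setminus(A+v).
\]
The choice $V=\{\pm e_1,\dots,\pm e_d\}$ gives the inner boundary, and $V=\{v\}$ gives the directional boundary $\partial_vA=A\setminus(A+v)$. The next statement therefore contains Theorem~12 of the arXiv version of \cite{DGK}. (There, too, one must take $v\neq0$, since $\partial_0A$ is empty.)

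\begin{theorem}\label{thm:main}
Consider an aperiodic random walk satisfying \textup{(A1)} or \textup{(A2)}. For every finite nonempty $V\subset\Z^d\setminus\{0\}$ there is a constant $C_V\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\frac{\log^2n}{n}\,|\partial_VR(n)|=C_V\quad\text{almost surely},
\qquad
\E|\partial_VR(n)|\sim\frac{C_V\,n}{\log^2n}.
\]
\end{theorem}

Several of our ingredients come from earlier work. Cutting the path into blocks and estimating their overlaps is the method of Le Gall \cite{LG} for the range, and gluing inequalities for the boundary, akin to Lemma~\ref{lem:sets}, appear in \cite{Okada,AS}. The overlap of two halves of the range is of order $n/\log^2n$, as large as the quantity under study. This is why we intersect only the \emph{boundary} of a block with the rest of the path, through Lemma~\ref{lem:hit}. The passage from first to second moments in that lemma is the standard argument associated with Kac and Khas'minskii. As for the expectation, the second order dependence of $\E|R(n)+A|$ on the set $A$ is due to Port \cite{Port}. Computing it by geometric killing, as in Lemma~\ref{lem:sausage}, is also the approach of Baccara and Ishak \cite{BI}, who obtain a full expansion for symmetric planar walks with $2+\delta$ moments. In the physics literature, local patterns in the range were computed by generating functions in \cite{WCH}.

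From now on we fix $V$ and write
\[
\partial:=\partial_V,\qquad W:=V\cup\{0\},\qquad b(n):=\E|\partial R(n)|,\qquad b(0):=0.
\]
The letters $c$ and $K$ stand for positive constants which depend only on $V$ and the law of $\xi_1$, and may vary between occurrences. The norm of $L^2(\P)$ is $\|\cdot\|_2$.

\subsection{Auxiliary results}
We begin with the behaviour of the boundary under unions.

\begin{lemma}\label{lem:sets}
For finite sets $A,B$ we have $\bigl||\partial(A\cup B)|-|\partial A|\bigr|\le|W||B|$. If $B_1,\dots,B_l$ are finite sets and $B_i':=\bigcup_{j\ne i}B_j$, then
\begin{equation}\label{eq:glue}
0\le\sum_{i=1}^l|\partial B_i|-|\partial(B_1\cup\dots\cup B_l)|\le\sum_{i=1}^l|\partial B_i\cap(B_i'+W)|.
\end{equation}
\end{lemma}
\begin{proof}
Whether $x\in\partial A$ depends only on $A\cap(x-W)$. So $\partial(A\cup B)$ and $\partial A$ agree outside $B+W$, which gives the first claim. It also shows that the sets $\partial B_i\setminus(B_i'+W)$ lie in the boundary of the union. They are disjoint because $0\in W$, and the upper bound in \eqref{eq:glue} follows. For the lower bound, a boundary point of the union is a boundary point of every $B_i$ that contains it.
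\end{proof}

For real $s\ge2$, put $\lambda:=1-1/s$ and
\[
G_s(x):=\sum_{k\ge0}\lambda^k\,\P(S_k=x),\qquad g_s:=G_s(0),\qquad a_s(x):=g_s-G_s(x).
\]
Then $\sum_xG_s(x)=s$. If $\tau_x:=\inf\{k\ge0:S_k=x\}$, the Markov property gives $G_s(x)=g_s\,\E\lambda^{\tau_x}$, and in particular $a_s\ge0$. The following estimates are of a classical kind (compare \cite{Spitzer}) and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:green}
Under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}[\upshape(i)]
\item $g_s\sim\kappa\log s$ as $s\to\infty$, for a constant $\kappa>0$;
\item $G_s(x)\le G_u(x)+K\log(s/u)$ for all $x\in\Z^d$ and $2\le u\le s$;
\item $a_s(x)$ has a finite limit $a(x)$ as $s\to\infty$, and $a(x)\to\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{lemma}

The key estimate is the next one. It does not depend on the shape or the position of $\Gamma$.

\begin{lemma}\label{lem:hit}
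For every finite $\Gamma\subset\Z^d$ and all $2\le u\le n$,
\[
\bigl\|\,|\Gamma\cap\{S_0,\dots,S_n\}|\,\bigr\|_2\le K\,\frac{u+|\Gamma|\log(n/u)}{\log n}.
\]
\end{lemma}
\begin{proof}
Since $(1-1/n)^n\ge1/4$, we have $\P(\tau_x\le n)\le4G_n(x)/g_n$. Lemma~\ref{lem:green}(ii) and $\sum_xG_u(x)=u$ then give
\[
\sum_{x\in\Gamma}\P(\tau_x\le n)\le h:=\frac4{g_n}\bigl(u+K|\Gamma|\log(n/u)\bigr).
\]
The same bound holds for each translate of $\Gamma$. By the strong Markov property at $\tau_x$,
\[
\E\bigl[|\Gamma\cap\{S_0,\dots,S_n\}|^2\bigr]
\le2\sum_{x,y\in\Gamma}\P(\tau_x\le\tau_y\le n)
\le2\sum_{x\in\Gamma}\P(\tau_x\le n)\sum_{y\in\Gamma}\P(\tau_{y-x}\le n)\le2h^2.
\]
Finally, $g_n\ge c\log n$ by Lemma~\ref{lem:green}(i).
\end{proof}

\subsection{The expected size of the boundary}
Let $T$ be independent of the walk, with $\P(T\ge k)=\lambda^k$ for $k\ge0$, and let $\cR_s:=\{S_0,\dots,S_T\}$.

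\begin{lemma}\label{lem:sausage}
For every finite nonempty $A\subset\Z^d$ there is a real number $\rho(A)$ such that
\[
\E|\cR_s+A|=\frac{s}{g_s}+\bigl(\rho(A)+o(1)\bigr)\frac{s}{g_s^2}\qquad\text{as }s\to\infty.
\]
Moreover $\rho(\{x\})=0$ and $\rho(\{0,x\})\ge\frac12\min\{a(x),a(-x)\}$ for $x\neq0$.
\end{lemma}
\begin{proof}
For $y\in A$ let $e(y):=\P(y-S_j\notin A\text{ for }1\le j\le T)>0$, and let $q:=\sum_{y\in A}e(y)$. Decomposing over the last $k\le T$ for which $x-S_k\in A$, we get
\[
\P(x\in\cR_s+A)=\sum_{y\in A}G_s(x-y)\,e(y).
\]
Summing over $x\in\Z^d$ gives $\E|\cR_s+A|=sq$. For $x\in A$ the left side equals $1$. So the probability measure $\mu_s:=e/q$ on $A$ and the number $\rho_s:=g_s-1/q$ satisfy
\begin{equation}\label{eq:equil}
\sum_{y\in A}a_s(x-y)\,\mu_s(y)=\rho_s\qquad\text{for all }x\in A.
\end{equation}
The same argument for the walk $(-S_k)$ yields a probability measure $\nu_s$ on $A$ and a number $\rho_s'$ with $\sum_{x\in A}\nu_s(x)a_s(x-y)=\rho'_s$ for all $y\in A$. Hence, for all $r,s\ge2$,
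\[
|\rho_s-\rho'_r|=\Bigl|\sum_{x,y\in A}\nu_r(x)\,(a_s-a_r)(x-y)\,\mu_s(y)\Bigr|\le\max_{z\in A-A}|a_s(z)-a_r(z)|.
\]
Taking $r=s$ shows that $\rho'_s=\rho_s$. By Lemma~\ref{lem:green}(iii) and Cauchy's criterion, $\rho_s$ then has a finite limit $\rho(A)$. The expansion follows from $\E|\cR_s+A|=s/(g_s-\rho_s)$ and $g_s\to\infty$.

For a singleton, \eqref{eq:equil} gives $\rho_s=0$. For $A=\{0,x\}$ it reads $\rho_s=a_s(x)\mu_s(0)=a_s(-x)\mu_s(x)$, and one of the two weights is at least $1/2$.
\end{proof}

We shall use Karamata's theorem in the following form \cite[XIII.5, Theorem~5]{Feller}: if $q_k\ge0$, $L$ is slowly varying at infinity, and $\sum_kq_k(1-1/s)^k\sim s^2L(s)$ as $s\to\infty$, then $\sum_{k\le n}q_k\sim n^2L(n)/2$.

\begin{proposition}\label{prop:mean}
We have $b(n)\sim C_V\,n/\log^2n$, where
\begin{equation}\label{eq:constant}
C_V:=\frac1{\kappa^2}\sum_{\emptyset\ne U\subset V}(-1)^{|U|+1}\bigl(\rho(U\cup\{0\})-\rho(U)\bigr)>0.
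\end{equation}
\end{proposition}
\begin{proof}
For a finite set $B$, the intersection of the sets $\partial_vB$ over $v\in U$ is $B\setminus(B+U)$. By inclusion--exclusion,
\[
|\partial B|=\sum_{\emptyset\ne U\subset V}(-1)^{|U|+1}\bigl(|B+(U\cup\{0\})|-|B+U|\bigr).
\]
Take $B=\cR_s$ and apply Lemma~\ref{lem:sausage}. The terms $s/g_s$ cancel, and Lemma~\ref{lem:green}(i) gives
\begin{equation}\label{eq:abel}
\lim_{s\to\infty}\frac{\log^2s}{s}\,\E|\partial\cR_s|=C_V.
\end{equation}
To see that $C_V>0$, pick $v\in V$. For $k\ge1$ we have
\[
|B\setminus(B+kv)|\le\sum_{j=0}^{k-1}|(B+jv)\setminus(B+(j+1)v)|\le k|\partial B|.
\]
Using \eqref{eq:abel} for both $V$ and $\{kv\}$, we obtain $kC_V\ge C_{\{kv\}}=\kappa^{-2}\rho(\{0,kv\})$. This is positive for large $k$, by Lemma~\ref{lem:sausage} and Lemma~\ref{lem:green}(iii).

Up to translation, $\cR_s$ has the law of $R(T+1)$, so $\E|\partial\cR_s|=s^{-1}\sum_{k\ge1}\lambda^{k-1}b(k)$. Thus \eqref{eq:abel} and Karamata's theorem give
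\[
\beta(n):=\sum_{k\le n}b(k)\sim\frac{C_V\,n^2}{2\log^2n}.
\]
By the first inequality in \eqref{eq:glue}, $b$ is subadditive. Summing $b(n+k)-b(k)\le b(n)\le b(k)+b(n-k)$ over $1\le k\le n$, we find
\[
\beta(2n)-2\beta(n)\le n\,b(n)\le2\beta(n).
\]
Both bounds are asymptotic to $C_V\,n^2/\log^2n$.
\end{proof}

\begin{remark}
Solving \eqref{eq:equil} for $A=\{0,v\}$ gives $C_{\{v\}}=\kappa^{-2}a(v)a(-v)/(a(v)+a(-v))$. For the simple random walk on $\Z^2$ we have $\kappa=1/\pi$ and $a(\pm e_i)=1$, so $C_{\{e_i\}}=\pi^2/2$. The constant of the inner boundary thus lies in $[\pi^2/2,2\pi^2]$, as found in \cite{Okada}.
\end{remark}

\subsection{A maximal inequality and the almost sure limit}
For large $n$, put
\[
m=m(n):=\Bigl\lfloor\frac n{\log^6n}\Bigr\rfloor,\qquad
M_n:=\max_{1\le k\le n}\Bigl|\,|\partial R(k)|-k\,\frac{b(m)}m\Bigr|.
\]

\begin{proposition}\label{prop:max}
For all large $n$,
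\[
\|M_n\|_2\le K\,\frac{n\log\log n}{\log^3n}.
\]
In particular, $\operatorname{Var}|\partial R(n)|\le\E M_n^2\le Kn^2(\log\log n)^2/\log^6n$.
\end{proposition}
\begin{proof}
Let $N:=\lfloor n/m\rfloor$. For $1\le i\le N$ define
\[
B_i:=\{S_k:(i-1)m<k\le im\},\qquad X_i:=|\partial B_i|,\qquad D_i:=|\partial B_i\cap(B_i'+W)|,
\]
where $B_i'$ is the union of the other $N-1$ blocks. The $X_i$ are independent copies of $|\partial R(m)|$, with values in $[0,m]$. By Doob's $L^2$ inequality,
\[
Y:=\max_{l\le N}\Bigl|\sum_{i\le l}(X_i-b(m))\Bigr|\qquad\text{satisfies}\qquad\|Y\|_2\le2m\sqrt N\le\frac{Kn}{\log^3n}.
\]
Given $k\le n$, let $l=\lfloor k/m\rfloor$. Lemma~\ref{lem:sets} shows that $|\partial R(k)|$ is within $|W|m$ of $|\partial R(lm)|$, and that the latter is within $\sum_{i\le N}D_i$ of $\sum_{i\le l}X_i$. Since also $|l\,b(m)-k\,b(m)/m|\le m$,
\begin{equation}\label{eq:decomp}
M_n\le Km+Y+\sum_{i=1}^ND_i.
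\end{equation}
The first two terms are small enough, and it remains to bound $\|D_i\|_2$.

We first bound $\|X_i\|_2$. The first inequality in \eqref{eq:glue} gives $|\partial R(n)|\le Nb(m)+Y+m$. By Proposition~\ref{prop:mean} and $\log m\sim\log n$, it follows that $\|\,|\partial R(n)|\,\|_2\le Kn/\log^2n$ for all large $n$. Using this with $m$ in place of $n$,
\begin{equation}\label{eq:second}
\|X_i\|_2\le Ku,\qquad\text{where }u:=\frac m{\log^2n}.
\end{equation}

Now fix $i$, extend $(\xi_k)$ to an i.i.d.\ sequence indexed by $\Z$, and extend the walk accordingly. The two walks
\[
S_k^+:=S_{im+k}-S_{im},\qquad S_k^-:=S_{(i-1)m-k}-S_{(i-1)m},\qquad k\ge0,
\]
have the laws of $(S_k)$ and $(-S_k)$. They are independent of the increments $\xi_{(i-1)m+1},\dots,\xi_{im}$ of the $i$th block. These increments determine $X_i$ and the sets
\[
\Gamma^+:=\partial B_i-S_{im}-W,\qquad\Gamma^-:=\partial B_i-S_{(i-1)m}-W,
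\]
each of which has at most $|W|X_i$ points. Every point counted by $D_i$ has the form $z+w$ with $w\in W$ and $z\in B_i'\cap(\partial B_i-W)$. Therefore
\[
D_i\le|W|\Bigl(|\Gamma^+\cap\{S_0^+,\dots,S_n^+\}|+|\Gamma^-\cap\{S_0^-,\dots,S_n^-\}|\Bigr).
\]
Condition on the increments of the block, and apply Lemma~\ref{lem:hit} to $\Gamma^+$ and $-\Gamma^-$ with $u$ as in \eqref{eq:second}. As $\log(n/u)\le K\log\log n$, we get
\[
\|D_i\|_2\le K\,\frac{u+\|X_i\|_2\log\log n}{\log n}\le K\,\frac{m\log\log n}{\log^3n}.
\]
Since $Nm\le n$, the proposition follows from \eqref{eq:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement on the expectation is Proposition~\ref{prop:mean}. By Proposition~\ref{prop:max}, for $j_0$ large enough,
\[
\sum_{j\ge j_0}\E\bigl[(j^22^{-j}M_{2^j})^2\bigr]\le K\sum_{j\ge j_0}\frac{\log^2j}{j^2}<\infty,
\]
so $j^22^{-j}M_{2^j}\to0$ almost surely. For $2^{j-1}<k\le2^j$ and $m=m(2^j)$,
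\[
\Bigl|\frac{\log^2k}k\,|\partial R(k)|-\frac{\log^2k}m\,b(m)\Bigr|\le2j^22^{-j}M_{2^j}.
\]
As $k\to\infty$ we have $\log m\sim\log k$, so the second term on the left tends to $C_V$ by Proposition~\ref{prop:mean}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:green}}\label{app}
Let $\sigma$ be the uniform probability measure on $[-\pi,\pi]^d$. Fourier inversion gives
\[
G_s(x)=\int\frac{e^{-i\langle x,t\rangle}}{1-\lambda\phi(t)}\,\sigma(\rd t).
\]
The function $\psi$ is even, homogeneous of degree $d$ and comparable to $|t|^d$. Hence $\sigma(\psi\le r)=\kappa r$ for small $r$, where $\kappa=(4\pi\sqrt{\det\Sigma})^{-1}$ under (A1) and $\kappa=(\pi\gamma)^{-1}$ under (A2). Moreover, the image of $\sigma$ under $\psi$ is at most $\kappa$ times Lebesgue measure. By aperiodicity, $\operatorname{Re}\phi<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Together with the expansion of $\phi$ at $0$, this gives $1-\operatorname{Re}\phi\ge c\psi$ on the whole cube, and so
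\begin{equation}\label{eq:denominator}
|1-\lambda\phi|\ge\frac1s+\lambda(1-\operatorname{Re}\phi)\ge c\Bigl(\frac1s+\psi\Bigr).
\end{equation}

(i) The ratio $(1-\lambda\phi(t))/(1/s+\psi(t))$ tends to $1$ as $(s,t)\to(\infty,0)$. For any small fixed $\delta>0$, the region $\{\psi>\delta\}$ contributes a bounded amount to $g_s$, by \eqref{eq:denominator}, while
\[
\int_{\{\psi\le\delta\}}\frac{\rd\sigma}{1/s+\psi}=\kappa\int_0^\delta\frac{\rd r}{1/s+r}\sim\kappa\log s.
\]
Letting $s\to\infty$ and then $\delta\to0$ proves the claim.

(ii) Differentiating under the integral and using \eqref{eq:denominator},
\[
\Bigl|\frac{\rd}{\rd s}G_s(x)\Bigr|\le\frac1{s^2}\int\frac{\rd\sigma}{|1-\lambda\phi|^2}\le\frac K{s^2}\int_0^\infty\frac{\rd r}{(1/s+r)^2}=\frac Ks.
\]
Now integrate from $u$ to $s$.

(iii) We have $|1-e^{-i\langle x,t\rangle}|\le\min\{2,|x||t|\}$, and $|t|^{1-d}$ is integrable on the cube. By \eqref{eq:denominator} and dominated convergence,
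\[
a_s(x)\longrightarrow a(x)=\int\frac{1-e^{-i\langle x,t\rangle}}{1-\phi(t)}\,\sigma(\rd t).
\]
Write $(1-\phi(t))^{-1}=\psi(t)^{-1}+\varepsilon(t)|t|^{-d}$, where $\varepsilon$ is bounded and tends to $0$ at the origin. The part of the integral involving $\varepsilon$ is $o(\log|x|)$ as $|x|\to\infty$. Indeed, for fixed $\delta>0$ the regions $|t|\le1/|x|$ and $|t|>\delta$ contribute bounded amounts, and the rest contributes at most $K\sup_{|t|\le\delta}|\varepsilon(t)|\log|x|$. Since $\psi$ is even, the other part equals
\[
\int\frac{1-\cos\langle x,t\rangle}{\psi(t)}\,\sigma(\rd t)\ge c\int_{|z|\le|x|}\frac{1-\cos z_1}{|z|^d}\,\rd z,
\]
where we restricted to $|t|\le1$, then rotated and rescaled. By the Riemann--Lebesgue lemma, the integral of $(1-\cos z_1)|z|^{-d}$ over the shell $r<|z|\le2r$ tends to a positive constant as $r\to\infty$. Summing over dyadic shells, we conclude that $a(x)\ge c\log|x|$ for large $|x|$.\qed

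\end{document}
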